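# A short martingale proof of the entrywise Bernstein bound for Oja's algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar, Pandey and Sarkar proved a Bernstein-type bound for every coordinate of the error of Oja's algorithm. We prove it, with a smaller remainder, using only second-moment recursions and the scalar inequalities of Markov, Doob and Freedman. No result about Oja's algorithm or random matrix products is imported. The same estimates give their variance-estimation theorem, and their central limit theorem with rate $n^{-1/6}$ in place of $n^{-1/8}$. We also show that a factor $\log d$, present in their appendix but omitted from their main-text statement, is necessary up to $\log\log d$.

## 1. Setting and results

Let $X_1,\dots,X_n\in\mathbb R^d$, $d\ge2$, be i.i.d. and centered. Their covariance $\Sigma$ has eigenvalues $\lambda_1>\lambda_2\ge\dots\ge\lambda_d$ and orthonormal eigenvectors $v=v_1,\dots,v_d$. Oja's algorithm draws an independent $g\sim N(0,I)$ and computes

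$$u_0=\frac g{\|g\|},\qquad u_t=\frac{(I+\eta X_tX_t^\top)u_{t-1}}{\|(I+\eta X_tX_t^\top)u_{t-1}\|}.$$

Its error is $r=Pu_n$, where $P=I-vv^\top$. Write

$$W_t=X_tX_t^\top-\Sigma,\qquad \nu=\|\mathbb EW_1^2\|,\qquad \ell_i=\lambda_1-\lambda_i,\qquad \gamma=\ell_2,\qquad \tau=\eta\gamma .$$

Let $M_q$ be an upper bound on $(\mathbb E\|W_1\|^q)^{1/q}$, so that $\nu\le M_2^2$, and put $\mu=M_2/\gamma$. Let $b_k=\|Pe_k\|$. Then $|x_k|\le b_k\|x\|$ whenever $x\perp v$.

With $\xi_t=PW_tv$ and $Q=\mathbb E\xi_1\xi_1^\top$, the limiting covariance is

$$\mathbb V=\frac1\gamma\sum_{i,j\ge2}\frac{v_i^\top Qv_j}{\ell_i+\ell_j}\,v_iv_j^\top .$$

The symbol $\lesssim$ hides universal constants. We use two conditions on the step size:

$$n\eta^2(\lambda_1^2+\nu)\le1,\qquad n\tau\ge2; \tag{H}$$

$$\tau=\frac{\alpha\log n}{n},\qquad \alpha>1,\qquad d\le n^{\alpha-1}. \tag{S}$$

Both belong to the setting of [KPS]. Their learning-rate lemma takes this $\tau$, with $dn^{1-\alpha}=o(1)$ and $n\eta^2(2\lambda_1^2+M_2^2)\le1$.

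### Previous work

Theorem 1 of Kumar, Pandey and Sarkar [KPS] says that if $\|W_1\|\le M$ almost surely, then with probability at least $3/4$,

$$\frac{|r_k|}{\sqrt\tau}\lesssim\sqrt{\mathbb V_{kk}\log d}+C\,b_k\sqrt{\frac{\log n}n}\qquad\text{for all }k. \tag{1}$$

Their main text describes $C$ as depending on $\lambda_1,\gamma,M_2,M_4$. The complete bound on $|r_k|$, proved in their Appendix C, contains the terms $b_k\eta M\log d$ and $b_kn\eta^2M_2^2\log d$. These put additional logarithms into $C$.

Their proof follows Lunde, Sarkar and Ward [LSW] in taking the Hoeffding decomposition of $\prod_t(I+\eta X_tX_t^\top)$. It then bounds three remainders, using Schatten-norm inequalities from [HNTW], an existing $\sin^2$ convergence theorem, and trace estimates from [JJKNS, LSW]. This is the only proof of the bound that I know.

Xu and Li [XL] later linearized the normalized iteration and obtained row-wise Gaussian approximations in general rank. They assume sub-Gaussian data and, in rank one, a sample size at least of order $d\sqrt{\lambda_2/\lambda_1}$. Their results therefore do not cover the present setting. The recent convergence analyses [GKTY, PRS] concern errors in norm.

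### What is new

Define

$$\theta=\eta\sqrt{n\nu},\qquad \varepsilon=\eta\nu/\gamma,\qquad \Delta=\varepsilon+\sqrt d\,e^{-n\tau}.$$

Under (S), with model parameters fixed, $\theta=O(\log n/\sqrt n)$ and $\Delta=O(\log n/n)$.

**Theorem 1.** *Assume (H) and $\|W_1\|\le M$ almost surely. Let $0<\delta<1$ and $L=\log(2d/\delta)$. With probability at least $1-2\delta-10\theta$,*

$$|r_k|\le5\sqrt{\tau\,\mathbb V_{kk}L}+b_k\Big(5\eta ML+\frac{30\Delta}{\delta}\Big)\qquad\text{for all }k.$$

**Corollary 2.** *Assume (S) and $\|W_1\|\le M$ almost surely. Then (1) holds with probability at least $3/4$, with*

$$C=C_1(\alpha,\lambda_1/\gamma,\mu)+\sqrt\alpha\,(M/\gamma)\log d .$$

The term $n\eta^2M_2^2\log d$ of [KPS] is replaced by $\eta\nu/\gamma$, which is smaller by a factor of at least $\alpha\log n\log d$. Their Bernstein term $\eta M\log d$ remains, and Proposition 3 shows that it cannot be dropped.

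The simplification comes from keeping the random component along $v$ as a coefficient in the leading term. This coefficient is predictable, so the leading term is a martingale sum and scalar concentration applies. Everything else satisfies a single contracting recursion.

Section 2 is the entire proof of Theorem 1 and Corollary 2. Section 3 compares the precise statements. Section 4 derives the other two main results of [KPS].

Two ingredients are familiar. Inequality (5) is the argument of [JJKNS, Lemma 5.1]. Splitting a linear recursion into a leading term and a remainder recursion is standard in stochastic approximation [AMP].

## 2. Proof of the entrywise bound

We use Freedman's inequality [F] in the following form. If real martingale differences are bounded in absolute value by $c$, and their conditional variances sum to at most $w^2$ almost surely, then their sum exceeds $w\sqrt{2L}+\frac23cL$ in absolute value with probability at most $2e^{-L}$.

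### Step 1. The decomposition

Put

$$h=\frac\eta{1+\eta\lambda_1},\qquad D=\frac{I+\eta\Sigma}{1+\eta\lambda_1},\qquad \rho=1-h\gamma .$$

Then $Dv_i=(1-h\ell_i)v_i$ and $0\preceq D\preceq I$. Thus $D$ fixes $v$ and has norm $\rho$ on $v^\perp$. Since $1-\rho^2\ge h\gamma$,

$$h^2\nu\sum_{j\ge0}\rho^{2j}\le\varepsilon. \tag{2}$$

Let $G=v^\top g$ and $s=\operatorname{sign}G$, and define

$$y_0=g/G,\qquad y_t=(D+hW_t)y_{t-1}.$$

Write $y_t=a_tv+z_t$ with $z_t\perp v$. Then $a_0=1$ and $r=s\,z_n/\|y_n\|$. Projecting the recursion gives

$$a_t=a_{t-1}+h\,(W_tv)^\top y_{t-1}$$

and $z_t=S_t+R_t$, where

$$
\begin{aligned}
S_t&=DS_{t-1}+h\,a_{t-1}\xi_t, & S_0&=0,\\
R_t&=DR_{t-1}+h\,PW_t(S_{t-1}+R_{t-1}), & R_0&=z_0 .
\end{aligned} \tag{3}
$$

### Step 2. Second moments

Let $\mathcal F_t=\sigma(g,X_1,\dots,X_t)$. Write $\mathbb E'$ for expectation given $G$, and put $K=1+G^{-2}$.

The matrix $W_t$ is centered and independent of $\mathcal F_{t-1}$. Hence, for $\mathcal F_{t-1}$-measurable vectors $x\perp v$ and $w$, the cross term vanishes and

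$$\mathbb E'\|Dx+hPW_tw\|^2\le\rho^2\,\mathbb E'\|x\|^2+h^2\nu\,\mathbb E'\|w\|^2. \tag{4}$$

For the same reason, $C_t=\mathbb E'y_ty_t^\top$ satisfies

$$C_t=DC_{t-1}D+h^2\,\mathbb E'[W_tC_{t-1}W_t].$$

Since $C_0=vv^\top+G^{-2}P\preceq KI$, induction and (H) give

$$C_t\preceq K(1+h^2\nu)^tI\preceq eKI\qquad(t\le n). \tag{5}$$

By (5), $\mathbb E'a_t^2\le eK$, and each increment of the martingale $(a_t)$ has second moment at most $eKh^2\nu$ given $G$. Summing over the increments, and applying (4) and (2) to $S_t$, we get

$$\mathbb E'(a_t-1)^2\le eK\theta^2,\qquad \mathbb E'\|S_t\|^2\le eK\varepsilon. \tag{6}$$

Now apply (4) to $R_t$. With $q=\rho^2+2h^2\nu$,

$$\mathbb E'\|R_t\|^2\le q\,\mathbb E'\|R_{t-1}\|^2+2eKh^2\nu\varepsilon,\qquad \mathbb E'\|R_0\|^2\le Kd .$$

Here $q=1-2h\gamma+h^2(\gamma^2+2\nu)$. Condition (H) gives $\eta(\gamma^2+2\nu)\le2/(n\eta)\le\gamma$, so $q\le1-h\gamma$. Together with $h\ge\eta-\eta^2\lambda_1$, it also gives $q\le1-2\tau+3/n$. Therefore

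$$\mathbb E'\|R_n\|^2\le K\big(e^3d\,e^{-2n\tau}+2e\varepsilon^2\big)\le25K\Delta^2. \tag{7}$$

To remove the conditioning on $G$, note that for $0\le p\le1$,

$$\mathbb E\min(1,Kp^2)\le p^2+\frac1{\sqrt{2\pi}}\int_{\mathbb R}\min(1,p^2/x^2)\,dx=p^2+\frac{4p}{\sqrt{2\pi}}\le3p .$$

The bound $3p$ is trivial for $p>1$.

Let $\mathcal E=\{\max_{t\le n}|a_t-1|\le\frac12\}$. Given $G$, Doob's maximal inequality and (6) bound the probability of $\mathcal E^c$ by $4eK\theta^2$. Markov's inequality and (7) bound that of $\{\|R_n\|>15\Delta/\delta\}$ by $K\delta^2/9$. Averaging over $G$ yields

$$\mathbb P(\mathcal E^c)\le10\theta,\qquad \mathbb P\big(\|R_n\|>15\Delta/\delta\big)\le\delta. \tag{8}$$

### Step 3. The variance

Let $\Gamma=h^2\sum_{j=0}^{n-1}D^jQD^j$, and let $\Gamma_\infty\succeq\Gamma$ be the infinite sum. In the basis $v_2,\dots,v_d$, summing the geometric series gives

$$
(\Gamma_\infty-h\gamma\mathbb V)_{ij}
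=\frac{hQ_{ij}}{\ell_i+\ell_j-h\ell_i\ell_j}-\frac{hQ_{ij}}{\ell_i+\ell_j}
=\frac{h^2\ell_i\ell_j\,Q_{ij}}{(\ell_i+\ell_j)(\ell_i+\ell_j-h\ell_i\ell_j)} .
$$

Since $h\ell_i\le1$ for every $i$, the two factors in the last denominator are at least $2\min(\ell_i,\ell_j)$ and $\max(\ell_i,\ell_j)$, respectively. Also $\|Q\|_F\le\operatorname{tr}Q\le\nu$. Hence

$$\|\Gamma_\infty-h\gamma\mathbb V\|_F\le h^2\nu/2. \tag{9}$$

These matrices annihilate $v$, and $\nu\le M^2$. So, in the standard basis,

$$\Gamma_{kk}\le\tau\mathbb V_{kk}+\eta^2b_k^2M^2/2. \tag{10}$$

### Step 4. Concentration

Let $\bar a_t=a_t\mathbf 1\{|a_t|\le\frac32\}$. On $\mathcal E$, (3) gives

$$e_k^\top S_n=\sum_{t=1}^nh\,\bar a_{t-1}\,e_k^\top D^{n-t}\xi_t .$$

The summands on the right are martingale differences bounded by $\frac32hb_kM$. Their conditional variances sum to at most $\frac94\Gamma_{kk}$. By Freedman's inequality and a union bound over $k$, outside an event of probability $\delta$ each of these sums has absolute value at most

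$$\tfrac32\sqrt{2\Gamma_{kk}L}+hb_kML .$$

On $\mathcal E$ we also have $\|y_n\|\ge a_n\ge\frac12$. Hence, by (8), with probability at least $1-2\delta-10\theta$,

$$|r_k|\le2|e_k^\top S_n|+2b_k\|R_n\|\le3\sqrt{2\Gamma_{kk}L}+2\eta b_kML+30b_k\Delta/\delta$$

for all $k$. Inserting (10) and using $L\ge1$ proves Theorem 1. ∎

**Proof of Corollary 2.** There is an $n_0(\alpha,\lambda_1/\gamma,\mu)$ such that (H) holds and $\theta\le1/80$ for $n\ge n_0$. For these $n$, apply Theorem 1 with $\delta=1/16$. Then $L\le6\log d$. Also $\sqrt d\,n^{-\alpha}\le1/n\le\tau$, so $\Delta\le(1+\mu^2)\tau$. Dividing by $\sqrt\tau$ gives (1). For $n<n_0$, use $|r_k|\le b_k$ and enlarge $C_1$. ∎

## 3. Comparison with the statements in [KPS]

### The appendix version

For failure probability $\delta$, the bound on $|r_k|$ in [KPS, Appendix C] is a sum of nonnegative terms that include

$$\sqrt{\tau\mathbb V_{kk}\log\tfrac d\delta}+b_k\eta M\log\tfrac d\delta+b_k\frac{\log(1/\delta)}{\delta^3}\Big(\sqrt d\,e^{-n\tau}+\sqrt{n\tau}\,\frac{\eta M_2^2}{\gamma}\log d\Big).$$

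We recover it for every $\delta\le1/2$, with $\alpha$ treated as a constant.

If $\delta\ge20\theta$, apply Theorem 1 with $\delta/4$.

If $\delta<20\theta$, the last term is at least a constant times $b_k/(\theta\sqrt{n\tau})$. Their sample-size assumption implies $\mu^4\le n$, so $\theta^2n\tau\le(\alpha\log n)^3/\sqrt n$ is bounded. Their bound then follows from $|r_k|\le b_k$.

### The main-text version

For each fixed distribution and all large $n$, the term involving $M$ can be deleted from Corollary 2, which gives (1) as printed. If $\mathbb V_{kk}>0$, the variance term eventually absorbs it. If $\mathbb V_{kk}=0$, use

$$\gamma\mathbb V_{kk}=\int_0^\infty\mathbb E\big(e_k^\top e^{-x(\lambda_1I-\Sigma)}\xi_1\big)^2dx .$$

Distinct exponentials are linearly independent, so $e_k^\top\Pi\xi_1=0$ almost surely for every spectral projection $\Pi$ of $\Sigma$. Thus $e_k^\top S_n=0$.

Uniformly over distributions, however, the term cannot be deleted.

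**Proposition 3.** *Fix $\alpha>2$ and let $\tau=\alpha\log n/n$. There are distributions with $d=n+2$, $\lambda_1=1$, $\gamma=\frac12$ and $\|W_1\|\le\frac52$ such that, for a constant $c>0$ and with probability tending to one,*

$$\max_{k\ge3}|r_k|\ge c\,\tau\,\frac{\log d}{\log\log d}.$$

*For these distributions, (1) with bounded $C$ would give $\max_{k\ge3}|r_k|=O(\tau)$.*

**Proof.** Take independent uniform signs $\chi,\chi',\chi''$ and an independent uniform index $\iota\in\{3,\dots,d\}$. Set

$$X=\chi'e_1+\chi''e_2/\sqrt2+\chi'\chi\,e_\iota .$$

Then $\Sigma=\operatorname{diag}(1,\frac12,\frac1n,\dots,\frac1n)$ and $\|X\|^2=\frac52$. For $k\ge3$ we have $e_k^\top\xi=\chi\mathbf 1\{\iota=k\}$ and $\mathbb V_{kk}=1/(n-1)$. This proves the last assertion.

Let $T=\lfloor1/(2h)\rfloor\asymp n/\log n$ and $j=\lfloor\log n/(5\log\log n)\rfloor$. Let $Y$ count the indices $k\ge3$ that are drawn exactly $j$ times, always within the last $T$ steps and always with $\chi=1$. For large $n$,

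$$\mathbb EY=n\binom Tj(2n)^{-j}\Big(1-\frac1n\Big)^{n-j}\ge\frac n4\Big(\frac T{2nj}\Big)^j\ge\frac n4(\log n)^{-2j}\ge\frac{n^{3/5}}4 .$$

Changing one sample changes $Y$ by at most $2$, so the Efron–Stein inequality gives $\operatorname{Var}Y\le2n$. By Chebyshev's inequality, $\mathbb P(Y>0)\to1$.

For an index $k$ counted by $Y$, on $\mathcal E$,

$$e_k^\top S_n\ge\tfrac12hj(1-h)^T\ge hj/4 .$$

By (6)–(8), $\mathbb P(\mathcal E)\to1$, $\|R_n\|=O_{\mathbb P}(\tau)$, and $\|y_n\|\to1$ in probability. Since $h\sim2\tau$ and $j\to\infty$, the claim follows. ∎

## 4. The central limit theorem and the variance estimator

Assume (H) and (S) throughout this section. Equations (2)–(9) did not use boundedness, so they remain available. As in [KPS], $\tilde O$ hides logarithms and polynomial factors in model parameters that are not displayed.

Define

$$Z=h\sum_{t=1}^nD^{n-t}\xi_t .$$

This is a sum of independent vectors, it is independent of $g$, and its covariance is $\Gamma$. The vector $sZ$ is the Hájek term $\Psi_{n,1}$ of [KPS].

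**Lemma 4.** *For every $0<\delta<1$, with probability at least $1-\delta$,*

$$\|r-sZ\|\lesssim(\theta^2+\Delta)/\delta^2 .$$

**Proof.** By (2) and (H), $\mathbb E\|Z\|^2\le\varepsilon\le\theta^2\le1$. If $\delta<30\theta$, then with probability at least $1-\delta$,

$$\|r-sZ\|\le1+\theta/\delta\lesssim\theta^2/\delta^2.$$

Suppose $\delta\ge30\theta$. The difference $S_n-Z$ obeys the recursion for $S_n$ with $a_{t-1}-1$ in place of $a_{t-1}$. So (2), (4) and (6) give $\mathbb E'\|S_n-Z\|^2\le eK\theta^2\varepsilon$. With (6) and (7),

$$\mathbb E'\|z_n-Z\|^2\lesssim K(\theta^2+\Delta)^2,\qquad \mathbb E'\|y_n-v\|^2\lesssim K(\theta+\Delta)^2 .$$

On $\mathcal E$,

$$\|r-sZ\|=\frac{\|z_n-Z+(1-\|y_n\|)Z\|}{\|y_n\|}\le2\|z_n-Z\|+2\|Z\|\,\|y_n-v\| .$$

By Cauchy–Schwarz, the right side has conditional mean $\lesssim\sqrt K(\theta^2+\Delta)$. Each of the events $\mathcal E^c$ and $\{|G|<\delta/3\}$ has probability at most $\delta/3$. Outside the latter, $\sqrt K\le4/\delta$. Conditional Markov at level $\delta/3$ finishes the proof. ∎

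We record two estimates. First, (S) gives

$$\omega:=\frac{(\theta^2+\Delta)^2}{\tau}\lesssim\frac{\mu^4(\alpha\log n)^3}{n}+n^{-\alpha}. \tag{11}$$

Second, we have

- $\|\Gamma_\infty-\Gamma\|\le\rho^{2n}\varepsilon$, where $\rho^{2n}\le q^n\le e^3n^{-2\alpha}\lesssim\eta\lambda_1$;
- $0\le\eta-h\le\eta^2\lambda_1$ and $\|\mathbb V\|_F\le\nu/(2\gamma^2)$.

Combining these with (9) gives

$$|\Gamma_{kk}/\tau-\mathbb V_{kk}|\lesssim\eta\lambda_1\mu^2. \tag{12}$$

From here the deductions follow the same outline as in [KPS].

### Gaussian approximation

The next theorem is [KPS, Proposition 1] with the rate improved from $\tilde O(n^{-1/8})$.

**Theorem 5.** *Suppose $\mathbb Ee^{w^\top X_1}\le e^{\sigma^2w^\top\Sigma w/2}$ for all $w$. Let $b>0$ and $J=\{k:\mathbb V_{kk}\ge b\}$. Suppose $\eta\lambda_1\mu^2\le cb$ for a small universal $c$. If $Y\sim N(0,\Gamma_{JJ}/\tau)$, then*

$$\sup_{A\text{ a hyperrectangle}}\big|\mathbb P(r_J/\sqrt\tau\in A)-\mathbb P(Y\in A)\big|=\tilde O(n^{-1/6}).$$

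**Proof.** We use two standard results from [CCK], both also used by [KPS].

(a) *High-dimensional CLT* (Proposition 2.1). Let $U_1,\dots,U_n\in\mathbb R^p$ be independent and centered, and let $H\ge1$. Suppose that for all $k$ and $t$,

$$\frac1n\sum_t\mathbb EU_{tk}^2\ge\frac12,\qquad \frac1n\sum_t\mathbb E|U_{tk}|^{2+i}\le H^i\ \ (i=1,2),\qquad \mathbb Ee^{|U_{tk}|/H}\le2 .$$

Then, on hyperrectangles, the law of $n^{-1/2}\sum_tU_t$ differs from the centered Gaussian law of the same covariance by $\lesssim(H^2\log^7(pn)/n)^{1/6}$.

(b) *Nazarov's inequality.* Consider a centered Gaussian vector in $\mathbb R^p$ with all variances at least $\frac12$. Moving all faces of a hyperrectangle outward or inward by $x$ changes its probability by $\lesssim x\sqrt{\log2p}$.

Take $U_t=h\sqrt{n/(b\tau)}\,(D^{n-t}\xi_t)_J$. The variance condition follows from (12).

Each coordinate of $D^{n-t}\xi_t$ has the form $(w^\top X_t)(v^\top X_t)$ with $\|w\|\le1$. As a product of sub-Gaussian variables, it has subexponential norm $\lesssim\sigma^2\lambda_1$. So (a) applies with

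$$H\asymp\Big(1+\sqrt{n\tau/b}\;\sigma^2\lambda_1/\gamma\Big)^3=\tilde O(1).$$

This gives error $\tilde O(n^{-1/6})$ for $Z_J/\sqrt{b\tau}$. The same holds for $sZ_J/\sqrt{b\tau}$, since $s$ is independent of $Z$ and the Gaussian law is symmetric.

By Lemma 4 and (b), replacing $sZ$ by $r$ adds an error

$$\lesssim\delta+\delta^{-2}\sqrt{\omega\log(2d)/b}.$$

Take $\delta=n^{-1/6}$ and use (11). ∎

### Variance estimation

The estimator of [KPS] uses $m_1\ge8\log(d/\delta)$ groups, each consisting of $m$ runs of Oja's algorithm. Every run has $B$ fresh samples and a fresh starting vector. In this subsection, (H), (S) and $\eta,\tau,\Gamma,\omega$ all refer to sample size $B$.

Given a unit proxy $\tilde v$ for $v$, let $\widehat V_k$ be the median over the groups of

$$\frac1{m\tau}\sum_{j=1}^m\big(e_k^\top(I-\tilde v\tilde v^\top)u^{(j)}\big)^2, \tag{13}$$

where $u^{(1)},\dots,u^{(m)}$ are the outputs in that group.

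**Theorem 6.** *Let $\tilde v$ depend arbitrarily on the data, and put $\phi=\sin\angle(\tilde v,v)$. With probability at least $1-\delta$, for all $k$,*

$$|\widehat V_k-\mathbb V_{kk}|\lesssim\frac{\mathbb V_{kk}}{\sqrt m}+F_k,$$

*where*

$$F_k=\frac{\sqrt m\,\phi^2}{\tau}+b_k^2m^{9/2}\omega+b_k^2\sqrt{\frac\tau m}\,\frac{M_4^2}{\gamma^2}+\eta\lambda_1\mu^2 .$$

**Proof.** Fix $k$ and one group. Let $T=\frac1m\sum_j(Z_k^{(j)})^2$. Expanding the fourth moment of a sum of independent centered variables gives

$$\operatorname{Var}(Z_k^2)\le2\Gamma_{kk}^2+h^4b_k^4M_4^4\sum_{j\ge0}\rho^{4j}\le2\Gamma_{kk}^2+\tau^3b_k^4(M_4/\gamma)^4 .$$

Apply Chebyshev's inequality at level $1/8$, and Lemma 4 at level $1/(8m)$ to each run. With probability at least $3/4$,

$$|T-\Gamma_{kk}|\lesssim\frac{\Gamma_{kk}+\tau^{3/2}b_k^2(M_4/\gamma)^2}{\sqrt m},\qquad \max_j\|r^{(j)}-s^{(j)}Z^{(j)}\|\lesssim m^2\sqrt{\tau\omega}.$$

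Call the group *good for $k$* when both bounds hold. These events do not involve $\tilde v$ and are independent across groups. By Hoeffding's inequality and a union bound, with probability at least $1-de^{-m_1/8}\ge1-\delta$, every $k$ has a strict majority of good groups.

Since $\|\tilde v\tilde v^\top-vv^\top\|=\phi$, in a good group each number squared in (13) is within

$$f\lesssim\phi+b_km^2\sqrt{\tau\omega}$$

of $s^{(j)}Z_k^{(j)}$. If $|x-y|\le f$, then $|x^2-y^2|\le y^2/\sqrt m+2\sqrt m\,f^2$. Hence (13) differs from $T/\tau$ by at most $(T/\sqrt m+2\sqrt m\,f^2)/\tau$.

Together with (12), this proves the stated bound for every good group, and therefore for the median. ∎

**Recovering [KPS, Theorem 2].** There $m$ is logarithmic in the total sample size. The proxy is built from $N$ samples and is assumed to satisfy $\phi^2=\tilde O(\mu^2/N)$ with high probability. On that event, (11) gives $F_k=\tilde O(B/N+B^{-1/2})$, which is their additive bound.

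For their multiplicative bound, put $c_k^2=\Gamma_{kk}/(\tau\mu^2)$, as they do. Take $B$ large enough that $B^{\alpha-1}\ge\mu^{-4}$. This absorbs the initialization term in (11), which [KPS] also treats as negligible. Then, up to logarithmic factors,

$$\frac{F_k}{c_k^2\mu^2}\lesssim\frac{B}{Nc_k^2}+\frac{b_k^2\mu^2}{c_k^2B}+\frac{b_k^2}{c_k^2\sqrt B}\Big(\frac{M_4}{M_2}\Big)^2+\frac{\lambda_1}{c_k^2\gamma B}.$$

Their hypotheses are

$$N=\tilde\Omega\Big(\frac B{c_k^2}\Big),\qquad B=\tilde\Omega\Big(\frac{b_k^2\mu^2}{c_k^2}+\frac{b_k^4M_4^4}{c_k^4M_2^4}+\frac{\lambda_1}{c_k^2\gamma}\Big).$$

With sufficiently large logarithmic factors, these make $F_k$ at most a small constant times $c_k^2\mu^2/\sqrt m$. By (12), it follows that $c_k^2\mu^2\le2\mathbb V_{kk}$. Therefore $|\widehat V_k-\mathbb V_{kk}|\lesssim\mathbb V_{kk}/\sqrt m$.

## References

- **[AMP]** R. Aguech, E. Moulines, P. Priouret. On a perturbation approach for the analysis of stochastic tracking algorithms. *SIAM J. Control Optim.* 39 (2000).
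- **[CCK]** V. Chernozhukov, D. Chetverikov, K. Kato. Central limit theorems and bootstrap in high dimensions. *Ann. Probab.* 45 (2017), 2309–2352.
- **[F]** D. A. Freedman. On tail probabilities for martingales. *Ann. Probab.* 3 (1975), 100–118.
- **[GKTY]** A. Gu, S. Kumar, K. Tian, C. Yang. Gap-free streaming PCA beyond rank-one updates: near-optimal rates and applications to differential privacy. arXiv:2609.26508.
- **[HNTW]** D. Huang, J. Niles-Weed, J. A. Tropp, R. Ward. Matrix concentration for products. *Found. Comput. Math.* 22 (2022).
- **[JJKNS]** P. Jain, C. Jin, S. M. Kakade, P. Netrapalli, A. Sidford. Streaming PCA: matching matrix Bernstein and near-optimal finite sample guarantees for Oja's algorithm. COLT 2016. arXiv:1602.06929.
- **[KPS]** S. Kumar, S. Pandey, P. Sarkar. Beyond sin-squared error: linear-time entrywise uncertainty quantification for streaming PCA. UAI 2025. arXiv:2506.12655 (the version referred to here).
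- **[LSW]** R. Lunde, P. Sarkar, R. Ward. Bootstrapping the error of Oja's algorithm. NeurIPS 2021. arXiv:2106.14857.
- **[PRS]** T. Pham, A. Rinaldo, P. Sarkar. Streaming PCA: averaging from a geometric perspective. arXiv:2609.23332.
- **[XL]** H. Xu, H. Li. Inference and uncertainty quantification for streaming $r$-PCA. arXiv:2608.18374.
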